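# ONE-SIDED DERIVATIVES AND FUNCTIONS OF DIRICHLET PROCESSES

Claude

*Autonomous unpublished manuscript*

For a large class of nondifferentiable functions $f$, Lowther showed that $f(t,X_t)$ is the sum of a stochastic integral and a process of zero continuous quadratic variation. Here $X$ is a semimartingale or, under two further conditions, a Dirichlet process. We give a short proof of these results.

The proof rests on a pathwise inequality which looks at $f$ only on and above the graph of $X$, so it needs only a right derivative. One of Lowther's two conditions is weakened and the other is dropped. The case of semimartingales then follows in a few lines.

**1. Introduction.** When $X$ is a real semimartingale and $f$ is smooth, the remainder $V$ in

$$(1)\qquad f(t,X_t)=\int_0^t D_xf(s,X_{s-})\,dX_s+V_t$$

has finite variation, by Itô's formula. This can fail for rougher $f$, but one may still ask that the quadratic variation of $V$ come entirely from its jumps.

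The question leads to the Dirichlet processes of Föllmer [4]. Their stability under $C^1$ maps is treated in [1] for continuous paths and in [3] for paths with jumps. Lowther [8] obtained (1) for functions which are only Lipschitz in $x$ and may be discontinuous in $t$, as a consequence of a general theorem on functions of Dirichlet processes. Later work [6, 7] refines the decomposition for time-independent functions and studies its stability, drawing on [8]. We know of no proof of the general theorem other than the original one. This paper gives a simpler proof of that theorem and of its two consequences for semimartingales.

The setting is that of [8]. All processes are defined on a complete filtered probability space $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$. A *partition* $P$ consists of stopping times $0=\tau_0\le\tau_1\le\cdots\uparrow\infty$, and its mesh is $|P|=\sup_k\|\tau_k-\tau_{k-1}\|_\infty$. For a càdlàg process $U$, put

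$$\delta_kU^t=U_{\tau_k\wedge t}-U_{\tau_{k-1}\wedge t},\qquad [U]^P_t=\sum_{k\ge1}(\delta_kU^t)^2.$$

If $[U]^P$ converges uniformly on compacts in probability (ucp) as $|P|\to0$, the limit is the quadratic variation $[U]$, and we set $[U]^c_t=[U]_t-\sum_{s\le t}(\Delta U_s)^2$. If also $[U]^c=0$, then $U$ has *zero continuous quadratic variation*, abbreviated z.c.q.v.

DEFINITION 1.1. A *Dirichlet process* is the sum of a semimartingale and a càdlàg adapted z.c.q.v. process.

We write $D_xf(t,x)=\limsup_{y\to0}(f(t,x+y)-f(t,x))/y$. The right and left derivatives in $x$, where they exist, are $D_x^+f$ and $D_x^-f$. The first of Lowther's results concerns functions of $x$ alone.

THEOREM 1.2 ([8], Theorem 1.2). *If $X$ is a semimartingale and $f:\mathbb R\to\mathbb R$ is locally Lipschitz, then the process $V$ in (1) is z.c.q.v.*

Dependence on time is controlled by a measure.

DEFINITION 1.3. A function $f:\mathbb R_+\times\mathbb R\to\mathbb R$ belongs to $\mathcal D_0$ if:

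- it is càdlàg in $t$, and Lipschitz in $x$ uniformly on each compact subset of $\mathbb R_+\times\mathbb R$;
- the measure $\mu(dt,dx)=|d_tf(t,x)|\,dx$ is finite on compact sets.

It belongs to $\mathcal D$ if, in addition, $D_x^+f$ and $D_x^-f$ exist everywhere.

THEOREM 1.4 ([8], Theorem 1.4). *If $X$ is a semimartingale and $f\in\mathcal D$, then the process $V$ in (1) is z.c.q.v.*

Section 2 proves the general theorem for Dirichlet processes, and Section 3 deduces Theorems 1.2 and 1.4.

Let us compare the two proofs. In [8], the time and space increments of $f$ are estimated separately, around intermediate times supplied by the optional section theorem. The time estimate needs a hypothesis on the mass which $\mu$ gives to the graph of $X$, and the space estimate needs a two-sided derivative. Verifying these hypotheses for semimartingales takes a study of their marginal distributions and an appendix on differentiability.

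Here we compare $f(s,\cdot)$ with $f(t,\cdot)$ at one point lying *strictly above* the path on $[s,t]$. Only right difference quotients occur. Moreover, $\mu$ is evaluated only on a strip which excludes the graph and shrinks to the empty set. The section theorem, the marginal distributions and the appendix are then unnecessary. Our inequality involves oscillations of $X$ rather than increments, and a doubling argument shows that this costs only a constant factor.

Several ingredients are borrowed. From [8] we take the averaging of time increments over a spatial interval, the comparison of difference quotients with a simple previsible process, and the order of the final limits. Lemma 2.2 is a variant of the criterion in [8], Lemma 2.3, using the familiar device of truncating increments (compare [9]). Seminorms built from quadratic sums appear in [1, 2], and stopping at doubling levels is a standard technique for maximal inequalities. No result of [8] is assumed.

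We shall use the following textbook facts.

- **(F1)** Every semimartingale $Y$ has a quadratic variation, and $[\int\eta\,dY]^c=\int\eta^2\,d[Y]^c$ for locally bounded previsible $\eta$. There is a continuous local martingale $M$ with $M_0=0$ and $[M]=[Y]^c$ such that $Y-M$ is z.c.q.v. ([5], Section I.4).
- **(F2)** If $M$ is a continuous local martingale and $\theta$ is bounded and optional, then $N=\int\theta\,dM$ is a continuous local martingale with $[N]=\int\theta^2\,d[M]$. Almost surely, $N$ is constant on every interval on which $[N]$ is constant ([11], Section IV.2 and Proposition IV.1.13).
- **(F3)** If $X$ is a semimartingale and $E\subset\mathbb R$ is a Lebesgue-null Borel set, then $\int1_E(X_t)\,d[X]^c_t=0$ almost surely. This follows from the occupation formula ([10], Section IV.7), and is used only for Theorem 1.2.

If the filtration is not right-continuous, these facts are applied to $(\mathcal F_{t+})$. The process $M$ and the integrals used below remain adapted to $(\mathcal F_t)$, since they start at zero and their left limits and jumps are adapted.

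One more elementary fact is needed. It corresponds to Lemma 1.5 of [8], and we prove it in Section 2.

LEMMA 1.5. *If $[U]$ exists and $Z$ is z.c.q.v., then $[U+Z]$ exists and $[U+Z]^c=[U]^c$.*

**2. Functions of Dirichlet processes.** The main result is as follows.

THEOREM 2.1. *Let $X=Y+Z$, with $Y$ a semimartingale and $Z$ càdlàg, adapted and z.c.q.v. Let $f\in\mathcal D_0$, and let $g:\mathbb R_+\times\mathbb R\to\mathbb R$ be Borel and locally bounded. Suppose that, almost surely,*

$$(2)\qquad D_x^+f(t,X_t)\text{ exists and equals }g(t,X_t)\quad\text{for }d[X]^c\text{-almost every }t.$$

*Then the following process is z.c.q.v.:*

$$(3)\qquad V_t=f(t,X_t)-\int_0^tg(s,X_{s-})\,dY_s.$$

Theorem 2.1 of [8] reaches this conclusion for $g=D_xf$ under two hypotheses. The first is that, almost surely,

$$(4)\qquad f(t,\cdot)\text{ is differentiable at }X_t\quad\text{for }d[X]^c\text{-almost every }t.$$

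The second, condition (11) there, requires $D_xf$ to be continuous at $\mu$-almost every $(t,x)$ with $\mathbb P(X_t=x)>0$. Since $D_xf$ is Borel and locally bounded, (4) alone gives (2) with $g=D_xf$. The theorem above therefore contains Lowther's.

The proof uses three lemmas. The first removes the jumps by truncation. For $a>0$, put

$$[U]^{P,a}_t=\sum_{k\ge1}(|\delta_kU^t|\wedge a)^2.$$

We metrize ucp convergence by $d(U,U')=\sum_{n\ge1}2^{-n}\,\mathbb E[1\wedge\sup_{t\le n}|U_t-U'_t|]$.

LEMMA 2.2. *Let $U$ and $B$ be càdlàg processes. Then $[U]$ exists and $[U]^c=B$ if and only if*

$$(5)\qquad \lim_{a\downarrow0}\,\limsup_{|P|\to0}\,d([U]^{P,a},B)=0.$$

PROOF. For $a\ge0$, set $J^a_t=\sum_{s\le t}((\Delta U_s)^2-a^2)_+$. If $a>0$ then, as the mesh tends to zero,

$$[U]^P_t-[U]^{P,a}_t=\sum_k\big((\delta_kU^t)^2-a^2\big)_+\longrightarrow J^a_t$$

pathwise and uniformly on compacts. Indeed, on a bounded interval a path has finitely many jumps of size greater than $a/2$. For small mesh, only the increments across these jumps contribute, and those increments converge to the jumps. Thus (5) is equivalent to

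$$(6)\qquad \lim_{a\downarrow0}\,\limsup_{|P|\to0}\,d([U]^P,B+J^a)=0.$$

Also $J^a\uparrow J^0$ as $a\downarrow0$, uniformly on compacts if $J^0$ is finite.

If $[U]$ exists, then $J^a\le[U]$. So $J^0$ is finite, and (6) holds with $B=[U]-J^0$. Conversely, (6) and the triangle inequality show that $J^a$ is Cauchy for $d$ as $a\downarrow0$. So $J^0$ is finite, and (6) gives $[U]^P\to B+J^0$. $\square$

PROOF OF LEMMA 1.5. Since $x\mapsto|x|\wedge a$ is subadditive, Minkowski's inequality gives

$$\Big|\sqrt{[U+Z]^{P,a}}-\sqrt{[U]^{P,a}}\Big|\le\sqrt{[Z]^{P,a}}.$$

In the iterated limit (5), $[Z]^{P,a}$ tends to $0$ and $[U]^{P,a}$ tends to $[U]^c$. Hence $[U+Z]^{P,a}$ tends to $[U]^c$, and Lemma 2.2 applies. $\square$

Next we pass from increments to oscillations. Fix $T>0$, and call the intervals $I_k=[\tau_{k-1}\wedge T,\tau_k\wedge T]$ the *cells* of $P$. Write $\operatorname{osc}(U,I)=\sup_{s,t\in I}|U_t-U_s|$, and define

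$$\|U\|=\lim_{a\downarrow0}\,\limsup_{|P|\to0}\,\mathbb E\Big[1\wedge\Big(\sum_k(\operatorname{osc}(U,I_k)\wedge a)^2\Big)^{1/2}\Big].$$

The sum dominates $\sup_{t\le T}[U]^{P,a}_t$. By Lemma 2.2, $U$ is therefore z.c.q.v. if $\|U\|=0$ for every $T$. There is a bound in the other direction.

LEMMA 2.3. *If $U$ is càdlàg and adapted and $[U]$ exists, then*

$$\|U\|\le8\,\mathbb E\big[1\wedge\sqrt{[U]^c_T}\,\big].$$

PROOF. Fix $P$ and $a$. On the cell $I_k=[u,v]$, put $\rho_t=|U_t-U_u|$ and

$$\sigma_0=u,\qquad \sigma_{j+1}=v\wedge\inf\{t\ge\sigma_j:\rho_t\ge2\rho_{\sigma_j}+2^{-k}a\}.$$

Each finite infimum is attained, by right-continuity, and the $\sigma_j$ are stopping times. They reach $v$ in finitely many steps, because $\rho$ is bounded on $[u,v]$. Let $b_k=\max_j|U_{\sigma_{j+1}}-U_{\sigma_j}|$.

If $\sigma_j<v$, then $\rho_{\sigma_j}\le2b_k$. This is clear for $j=0$. For $j\ge1$ we have $\rho_{\sigma_j}\ge2\rho_{\sigma_{j-1}}$, so

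$$\rho_{\sigma_j}\le2(\rho_{\sigma_j}-\rho_{\sigma_{j-1}})\le2b_k.$$

It follows that $\rho\le4b_k+2^{-k}a$ on each $[\sigma_j,\sigma_{j+1})$, and that $\rho_v\le3b_k$. Hence $\operatorname{osc}(U,I_k)\le8b_k+2^{1-k}a$.

Add all these stopping times to $P$. On each path only finitely many new points are added, so listing the times in increasing order gives a partition $P'$ with $|P'|\le|P|$. Each $b_k$ is zero or the size of an increment along $P'$ within $I_k$, so

$$\Big(\sum_k(\operatorname{osc}(U,I_k)\wedge a)^2\Big)^{1/2}\le8\sqrt{[U]^{P',a}_T}+2a.$$

Now apply Lemma 2.2. $\square$

The last lemma concerns a single càdlàg path $X$ and a function $f\in\mathcal D_0$. For $h>0$ and $c\in\mathbb R$, set

$$(7)\qquad A_t=\mu\{(r,x):0<r\le t,\ 0<x-X_r\le h\},$$

$$(8)\qquad \xi_t(c)=\sup_{0<y\le h}\Big|\frac{f(t,X_t+y)-f(t,X_t)}{y}-c\Big|.$$

The function $A$ is finite, increasing and càdlàg. As $h\downarrow0$, the strip in (7) decreases to the empty set, so $A_T\downarrow0$.

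LEMMA 2.4. *Put $F_t=f(t,X_t)-cX_t$. For $s\le t$, let $w=\operatorname{osc}(X,[s,t])$ and $\ell=\sqrt{A_t-A_s}$. If $w+\ell<h$, then*

$$|F_t-F_s|\le(\xi_s(c)+\xi_t(c))(w+\ell)+\ell.$$

PROOF. Let $m=\sup_{[s,t]}X$ and choose $b$ with $\ell<b<h-w$. For $r\in[s,t]$ and $x\in(m,m+b]$, we have $0<x-X_r\le w+b<h$. Therefore

$$\int_m^{m+b}|f(t,x)-f(s,x)|\,dx\le\mu\big((s,t]\times(m,m+b]\big)\le\ell^2<b^2.$$

So some $x\in(m,m+b]$ satisfies $|f(t,x)-f(s,x)|<b$. For this $x$ and for $r=s,t$, definition (8) gives

$$|f(r,x)-cx-F_r|\le\xi_r(c)(w+b).$$

Combine these three bounds and let $b\downarrow\ell$. $\square$

To prove the theorem, we cut each cell near the first and last times at which $\xi$ is small. On the middle piece, Lemma 2.4 has a small coefficient. On the two outer pieces, $X$ moves like a process with small continuous quadratic variation.

PROOF OF THEOREM 2.1. The process $V$ is càdlàg and adapted. We fix $T$ and show that $\|V\|=0$.

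Let $\chi(t,x)$ be smooth, compactly supported and equal to $1$ near $[0,T]\times[-n,n]$. Replacing $(f,g)$ by $(\chi f,\chi g+fD_x\chi)$ preserves the hypotheses. It leaves $V$ unchanged on $[0,T]$ on the event $\{\sup_{t\le T}|X_t|<n\}$, whose probability tends to $1$. We may therefore assume that $f$ is $L$-Lipschitz in $x$ and that $|g|\le L$.

Take $M$ as in (F1), and put $\eta_t=g(t,X_{t-})$. By Lemma 1.5, $X-M$ is z.c.q.v. and $[X]^c=[M]$. The measure $d[M]$ does not charge the countably many jump times of $X$, so (2) gives $\eta_t=D_x^+f(t,X_t)$ for $d[M]$-almost every $t$.

Choose $\varepsilon,h>0$ and a simple previsible process $\zeta$ with $|\zeta|\le L$. Here *simple* means that its paths are constant between finitely many fixed times. Define $A$ by (7), and put $\xi_t=\xi_t(\zeta_t)$. Then $\xi\le2L$, and $\xi$ is optional because the supremum in (8) can be taken over rational $y$. Set

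$$N=\int1_{\{\xi\le\varepsilon\}}\,dM,\qquad W=X-N,\qquad H=\int(\zeta-\eta)\,dY.$$

Since $W=(M-N)+(X-M)$, Lemma 1.5, (F1) and (F2) give

$$(9)\qquad [W]^c_T=\int_0^T1_{\{\xi>\varepsilon\}}\,d[M],\qquad R:=[H]^c_T=\int_0^T(\zeta-\eta)^2\,d[M].$$

We now argue on a fixed path. Call $I=[u,v]\subset[0,T]$ *regular* if $\zeta$ is constant on $I$ and

$$\operatorname{osc}(X,I)+\sqrt{A_v-A_u}<h.$$

Let $I$ be regular, let $c$ be the value of $\zeta$ on it, and define $F$ as in Lemma 2.4. With $C=4L+1$, that lemma gives

$$(10)\qquad |F_t-F_s|\le(\xi_s+\xi_t)\operatorname{osc}(X,[s,t])+C\sqrt{A_v-A_u}$$

for $u\le s\le t\le v$. We claim that

$$(11)\qquad |F_v-F_u|\le8L\operatorname{osc}(W,I)+2\varepsilon\operatorname{osc}(X,I)+3C\sqrt{A_v-A_u}.$$

Let $G=\{t\in I:\xi_t\le\varepsilon\}$. If $G$ is empty, then $N$ is constant on $I$ by (F2). Thus $X$ and $W$ have the same oscillation on $I$, and (10) gives (11). Otherwise, take $s\le t$ in $G$ and apply (10) to $[u,s]$, $[s,t]$ and $[t,v]$:

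$$|F_v-F_u|\le4L\big(\operatorname{osc}(X,[u,s])+\operatorname{osc}(X,[t,v])\big)+2\varepsilon\operatorname{osc}(X,I)+3C\sqrt{A_v-A_u}.$$

Let $s\to\inf G$ and $t\to\sup G$ within $G$. By (F2), $N$ is continuous, and is constant on $[u,\inf G]$ and on $[\sup G,v]$. Its oscillations on $[u,s]$ and $[t,v]$ therefore tend to zero. As $X=W+N$, this proves (11).

Because $\zeta=c$ on $I$,

$$V_v-V_u=(F_v-F_u)+(H_v-H_u)+c(Z_v-Z_u).$$

Every closed subinterval of a regular interval is regular, so (11) yields

$$(12)\qquad\begin{aligned}\operatorname{osc}(V,I)\le{}&8L\operatorname{osc}(W,I)+2\varepsilon\operatorname{osc}(X,I)+\operatorname{osc}(H,I)\\&+L\operatorname{osc}(Z,I)+3C\sqrt{A_v-A_u}.\end{aligned}$$

Since $X$ and $A$ are càdlàg and $\zeta$ is simple, there is a finite random set of times such that every closed subinterval of $[0,T]$ avoiding it is regular. Each of these times lies in at most two nondegenerate cells. The number of irregular cells is thus bounded by a finite random variable $K$, which depends on neither $P$ nor $a$. These cells contribute at most $Ka^2$ to the sum defining $\|V\|$, and this vanishes as $a\downarrow0$. On the remaining cells we use (12) and Minkowski's inequality, obtaining

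$$(13)\qquad \|V\|\le\|8LW\|+\|2\varepsilon X\|+\|H\|+\|LZ\|+\mathbb E\big[1\wedge3C\sqrt{A_T}\,\big].$$

Apply Lemma 2.3 to the first four terms; in particular, $\|LZ\|=0$. Now let $h\downarrow0$. Then $A_T\downarrow0$, and $\xi\downarrow|\eta-\zeta|$ almost everywhere for $d[M]$. By (9), $[W]^c_T$ decreases to a limit no greater than $R/\varepsilon^2$. Bounded convergence gives

$$\tfrac18\|V\|\le\mathbb E\big[1\wedge8L\varepsilon^{-1}\sqrt R\,\big]+\mathbb E\big[1\wedge2\varepsilon\sqrt{[M]_T}\,\big]+\mathbb E\big[1\wedge\sqrt R\,\big].$$

Simple previsible processes are dense in $L^2$ of the finite measure $\mathbb E[(1+[M]_T)^{-1}\int_0^T\cdot\,d[M]]$ on the previsible $\sigma$-algebra. We can therefore choose a sequence of processes $\zeta$, truncated at $\pm L$, along which $R\to0$ in probability. This removes the first and last terms. Letting $\varepsilon\downarrow0$ gives $\|V\|=0$. $\square$

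**3. Functions of semimartingales.** For each of the two remaining theorems it suffices to check (4), and then apply Theorem 2.1 with $Y=X$ and $g=D_xf$.

PROOF OF THEOREM 1.2. Here $f\in\mathcal D_0$, with $\mu=0$. The points at which a locally Lipschitz function is not differentiable form a Lebesgue-null Borel set. So (F3) gives (4). $\square$

For $f\in\mathcal D$, condition (4) follows from Theorem 2.1 itself, applied once from each side. This works for all Dirichlet processes.

COROLLARY 3.1. *If $X$ is a Dirichlet process and $f\in\mathcal D$, then (4) holds.*

PROOF. Write $X=Y+Z$ as in Theorem 2.1. Hypothesis (2) is automatic for $g=D_x^+f$. The same is true for the process $-X$ and the function $f(t,-x)$, whose right derivative is $-D_x^-f(t,-x)$. Hence both processes

$$f(t,X_t)-\int_0^tD_x^\pm f(s,X_{s-})\,dY_s$$

are z.c.q.v. By Lemma 1.5, so is their difference, and $[Y]^c=[X]^c$. Then (F1) gives

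$$\int_0^\infty\big(D_x^+f-D_x^-f\big)^2(s,X_{s-})\,d[X]^c_s=0.$$

Since $X_{s-}=X_s$ for $d[X]^c$-almost every $s$, this is (4). $\square$

PROOF OF THEOREM 1.4. A semimartingale is a Dirichlet process, so Corollary 3.1 gives (4). $\square$
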